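\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{teor}{Theorem}[section]
\newtheorem{lemm}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teor]{Definition}
\newtheorem{osse}[teor]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\io}{\int_\Omega}
\newcommand{\barO}{\overline{\Omega}}
\newcommand{\dn}{\partial_{\boldsymbol{n}}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\dis}{\,\mathrm{d}s}
\newcommand{\step}[1]{\medskip\noindent{\bf #1.}~~}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of well-posedness and separation\\
 for a Cahn-Hilliard equation with singular diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
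\maketitle

\begin{abstract}
 We consider the Cahn-Hilliard-de Gennes equation with constant mobility
 in three space dimensions, with or without viscosity. Schimperna and
 Paw\l ow proved that, in a convex domain, an initial datum of finite
 energy gives rise to a weak solution which is classical and separated
 from the pure phases at positive times, and is unique among such
 solutions. We give a short proof of this theorem. It rests on one
 elliptic inequality, obtained by an integration by parts, and on the
 classical existence theorem for gradient flows in Hilbert spaces.
 The same argument covers nonconvex domains and yields uniqueness among
 all weak solutions.
\end{abstract}

\noindent {\bf Key words:}~~Cahn-Hilliard equation, singular diffusion,
gradient flow, separation property.

\vspace{2mm}

\noindent {\bf AMS (MOS) subject classification:}~~35K35, 35K67, 35A01,
35A02, 47H05.


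\section{Introduction}
\label{sec:intro}

Let $\Omega\subset\RR^3$ be a smooth bounded domain with boundary
$\Gamma$, and let $T>0$. We study the system
\begin{align}
 \label{CH1}
  & u_t-\Delta w=0,\\
 \label{CH2}
  & w=-a(u)\Delta u-\frac{a'(u)}2|\nabla u|^2+f(u)-\lambda u+\eps u_t
\end{align}
in $(0,T)\times\Omega$, with the conditions
\begin{equation}\label{ibc}
  u|_{t=0}=u_0 \quad\text{in }\Omega,\qquad
  \dn u=\dn w=0 \quad\text{on }(0,T)\times\Gamma.
\end{equation}
The constants $\lambda$ and $\eps$ are nonnegative, and the
nonlinearities are
\begin{equation}\label{Ffa}
 \begin{gathered}
  F(r)=(1-r)\log(1-r)+(1+r)\log(1+r),\\
  f(r)=F'(r)=\log\frac{1+r}{1-r},\qquad a(r)=f'(r)=\frac2{1-r^2}.
 \end{gathered}
\end{equation}
We refer to \eqref{CH1}-\eqref{ibc} as Problem~(P). It is the constant
mobility form of de Gennes' model \cite{dG80} for demixing in a polymer
blend. The unknown $u$ is the difference of the two volume fractions,
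$w$ is the chemical potential, and $\eps$ is a viscosity coefficient.
The free energy is
\begin{equation}\label{energy}
  \calE(u)=\io\Big(\frac{|\nabla u|^2}{1-u^2}+F(u)-\frac\lambda2u^2\Big).
\end{equation}

Problem~(P) was solved by Schimperna and Paw\l ow \cite[Theorem~2.4]{SP}
for convex $\Omega$. They regularize the datum and the coefficients, and
obtain local classical solutions from their earlier theory for bounded
$a$ \cite{SP11}. A sequence of a priori estimates, which ends with two
weighted entropy estimates, allows them to continue these solutions
and to pass to the limit by compactness. Uniqueness is proved there for
weak solutions that are classical at positive times, and is left open
for general weak solutions \cite[Remark~5.1]{SP}.

Later work has dealt with related models. The theory for bounded $a$ was
extended by Conti, Gatti, Giorgini and Schimperna \cite{CGGS}. For the
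singular coefficient \eqref{Ffa} and degenerate mobility, weak solutions
were constructed by Canc\`es and Matthes \cite{CM} for a nonlocal variant
of the model, and by Conti, Giorgini and Ricchi \cite{CGR} for the local
one. The latter paper allows nonconvex domains and obtains $H^2$-bounds
for $u$ and $\arcsin u$. We know of no proof of the theorem of \cite{SP}
other than the original one.

The proof given here starts from two observations of \cite{SP}. The
first is that the energy is convex up to the term containing $\lambda$
(see also \cite{DNS}). The second is that in the variable $v=f(u)$
equation \eqref{CH2} reads
\begin{equation}\label{CH2v}
  B(v):=-\Delta v+v+\frac12j(v)|\nabla v|^2=w+\lambda u-\eps u_t,
\end{equation}
where $j(v):=f^{-1}(v)=\tanh(v/2)$. Our main point is that $B$ obeys the
same estimate as a linear elliptic operator: under Neumann conditions,
\begin{equation}\label{keyintro}
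  \|v\|_{H^2(\Omega)}\le c\|B(v)\|_{L^2(\Omega)}.
\end{equation}
Since $H^2(\Omega)\subset L^\infty(\Omega)$, and a bound on $v$ keeps $u$
away from $\pm1$, this already contains the separation property. It also
identifies the subdifferential of the energy. The gradient flow of
$\calE$ provided by the theory of Brezis \cite{Br} is therefore a
solution of Problem~(P), and we need no approximating problem,
continuation argument or passage to the limit in the nonlinear terms.

The methods have a history. Subdifferentials were applied to
Cahn-Hilliard equations with singular potential and constant $a$ in
\cite{KNP,AW}. Inequality \eqref{keyintro} is a maximal regularity
estimate for an equation of viscous Hamilton-Jacobi type; see \cite{CG}
for the general theory. The closest result we know is
\cite[Theorem~2.1]{Go}, where a linear $L^2$-estimate for
$-\Delta v\pm|\nabla v|^2$ is proved in two dimensions, without boundary,
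by integrations by parts that are credited to P.-L.~Lions. Our
computation combines the integration by parts of \cite[Lemma~2.3]{DpGG},
also used with weights in \cite{SP}, with the trace inequality for
matrices. This combination is familiar from the study of thin film and
quantum diffusion equations \cite{DpGG,GST,JM}. What we add is that in
three dimensions it controls $B$ without any weight.

Section~\ref{sec:not} fixes the notation and states the theorem.
Section~\ref{sec:ell} proves \eqref{keyintro} and solves the equation
$B(v)=g$. Section~\ref{sec:conv} relates this equation to the energy,
and Section~\ref{sec:weak} completes the proof.


\section{Notation and main results}
\label{sec:not}

We write $H=L^2(\Omega)$, with scalar product $(\cdot,\cdot)$ and norm
$\|\cdot\|$, and $V=H^1(\Omega)$, with
$\|y\|_V^2=\|y\|^2+\|\nabla y\|^2$. As usual $V\subset H\subset V'$.
The operator $A:V\to V'$ is given by
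$\langle Ay,z\rangle=(\nabla y,\nabla z)$, and
\[
  W=\{y\in H^2(\Omega):\ \dn y=0\text{ on }\Gamma\}.
\]
By linear elliptic regularity, $I+A$ is an isomorphism from $W$ onto $H$.
Moreover $W$ is compactly embedded in $W^{1,4}(\Omega)$, and
$W^{1,4}(\Omega)\subset C(\barO)$. The mean value of $y$ is denoted by
$y_\Omega$. We shall use the elementary facts
\begin{equation}\label{propj}
  j'=\tfrac12(1-j^2),\qquad s\,j(s)\ge0,\qquad
  1-|j(s)|=\frac2{e^{|s|}+1}\ge e^{-|s|}.
\end{equation}

To give a meaning to \eqref{energy} at the pure phases, set
$e(r,\xi)=|\xi|^2/(1-r^2)$ for $|r|<1$ and $\xi\in\RR^3$, together with
$e(\pm1,0)=0$ and $e(\pm1,\xi)=+\infty$ for $\xi\ne0$. For $y\in V$ we put
\[
  \calG(y)=\io\big(e(y,\nabla y)+F(y)\big)\quad\text{if }|y|\le1\text{ a.e.},
  \qquad \calG(y)=+\infty\quad\text{otherwise}.
\]
Thus $\calG(y)\ge\|\nabla y\|^2$ and
$\calE(y)=\calG(y)-\frac\lambda2\|y\|^2$. Since $\nabla y=0$ a.e.\ on
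$\{|y|=1\}$, that set does not contribute to the gradient term. The
initial datum is assumed to satisfy
\begin{equation}\label{hypu0}
  u_0\in V,\qquad \EE_0:=\calE(u_0)<+\infty,\qquad
  m:=(u_0)_\Omega\in(-1,1),
\end{equation}
and we set $K_0:=\EE_0+\lambda|\Omega|/2\ge0$. The letter $c$ denotes
positive constants that depend only on $\Omega$, $\lambda$, $m$ and an
upper bound for $\eps$. In particular they do not depend on $T$ or on
$\EE_0$.

The two notions of solution are those of \cite{SP}.

\begin{defi}\label{def:class}
 A pair $(u,w)$ is a {\sl classical solution}\/ on $(\tau,T)$ if
 \begin{align}
  \label{regclu}
   & u\in W^{1,\infty}(\tau,T;V')\cap H^1(\tau,T;V)
      \cap L^\infty(\tau,T;H^2(\Omega)),
     \quad \eps u\in W^{1,\infty}(\tau,T;H),\\
  \label{regclw}
   & w\in L^\infty(\tau,T;V)\cap L^2(\tau,T;H^3(\Omega)),
     \quad \eps w\in L^\infty(\tau,T;H^2(\Omega)),
 \end{align}
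 if \eqref{CH1}, \eqref{CH2} and the boundary conditions in \eqref{ibc}
 hold almost everywhere for times in $(\tau,T)$, and if for some
 $\delta>0$ we have the {\sl separation property}
 \begin{equation}\label{separ}
   |u(t,x)|\le1-\delta\qquad\text{for all }(t,x)\in[\tau,T]\times\barO.
 \end{equation}
\end{defi}

\begin{defi}\label{def:weak}
 A pair $(u,w)$ is a {\sl weak solution}\/ of Problem~(P) on $(0,T)$ if
 \begin{align*}
   & u\in H^1(0,T;V')\cap L^\infty(0,T;V)\cap L^\infty((0,T)\times\Omega),
     \qquad \eps u\in H^1(0,T;H),\\
   & F(u)\in L^\infty(0,T;L^1(\Omega)),\qquad w\in L^2(0,T;V),\\
   & v:=f(u)\in L^2(0,T;V),\qquad
     \nabla v\in L^p((0,T)\times\Omega)\ \text{ for some }p>2,
 \end{align*}
 if $u(0)=u_0$, and if for a.e.\ $t\in(0,T)$
 \begin{align}
  \label{CH1w}
   & u_t+Aw=0\quad\text{in }V',\\
  \label{CH2w}
   & B(v)=w+\lambda u-\eps u_t\quad\text{a.e.\ in }\Omega,
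     \qquad \dn v=0\quad\text{on }\Gamma.
 \end{align}
\end{defi}

In \eqref{CH2w} we have $\Delta v\in L^1(\Omega)$, and the boundary
condition means that $-\io\varphi\Delta v=(\nabla v,\nabla\varphi)$ for
$\varphi\in C^1(\barO)$. This is the usual trace condition whenever
$v\in W^{2,q}(\Omega)$ with $q>1$, as is the case for the solutions built
in \cite{SP}. Every function in $V\cap L^\infty(\Omega)$ is the limit, in
$V$ and a.e., of a uniformly bounded sequence in $C^1(\barO)$. Hence
$B(v)=g\in H$ with $\dn v=0$ implies
\begin{equation}\label{weakB}
  (\nabla v,\nabla\varphi)+\io\Big(v+\frac12j(v)|\nabla v|^2\Big)\varphi
   =(g,\varphi)\qquad\text{for all }\varphi\in V\cap L^\infty(\Omega).
\end{equation}

\begin{teor}\label{teo:main}
 Let $\Omega\subset\RR^3$ be a smooth bounded domain, let
 $\lambda,\eps\ge0$, and let $u_0$ satisfy \eqref{hypu0}. For every $T>0$,
 Problem~{\rm(P)} has exactly one weak solution $(u,w)$ on $(0,T)$.
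 It satisfies
 \begin{equation}\label{extra}
   f(u)\in L^2(0,T;W),\qquad \nabla f(u)\in L^4((0,T)\times\Omega).
 \end{equation}
 For every $\tau\in(0,T)$ it is a classical solution on $(\tau,T)$, the
 function $u$ is H\"older continuous on $[\tau,T]\times\barO$, and
 \eqref{separ} holds with
 \begin{equation}\label{delta}
   \delta^{-1}=\exp\Big(c+c\sqrt{(1+\tau^{-1})K_0}\,\Big).
 \end{equation}
\end{teor}

\begin{osse}
 This contains \cite[Theorem~2.4]{SP}, where $\Omega$ is convex,
 uniqueness is restricted to weak solutions that are classical at positive
 times, and $\delta^{-1}$ is an unspecified increasing function of $\EE_0$
 and $\tau^{-1}$. Apart from standard facts on Sobolev spaces and the
 linear Neumann problem, the proof uses two general results: the
 Leray-Schauder theorem and Theorem~\ref{teo:brezis} below. No result of
 \cite{SP} or \cite{SP11} is invoked.
\end{osse}


\section{The elliptic problem}
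\label{sec:ell}

We first recall a linear estimate. For smooth $v$ with $\dn v=0$,
\[
  \|D^2v\|^2=\|\Delta v\|^2-\int_\Gamma II(\nabla v,\nabla v),
\]
where $II$ is the second fundamental form of $\Gamma$, with the sign that
makes it nonnegative for convex domains \cite[Theorem~3.1.1.1]{Gr}. The
map $v\mapsto\nabla v|_\Gamma$ is compact from $W$ to $L^2(\Gamma)^3$.
By Ehrling's lemma the boundary integral is therefore bounded in absolute
value by $\eta\|\Delta v\|^2+c_\eta\|v\|^2$, for any $\eta>0$. In
particular,
\begin{equation}\label{linear}
  \|D^2v\|^2\le\frac{13}{12}\|\Delta v\|^2+c\|v\|^2.
\end{equation}
If $\Omega$ is convex, one simply has $\|D^2v\|\le\|\Delta v\|$.

The following inequality is the core of the proof.

\begin{lemm}\label{lem:key}
 There is $c$, depending only on $\Omega$, such that for all
 $\beta\in C^1(\RR)$ and $v\in W$
 \begin{equation}\label{key}
   \frac12\|\Delta v\|^2+\io\big(\beta(v)^2+6\beta'(v)\big)|\nabla v|^4
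   \le5\,\big\|-\Delta v+\beta(v)|\nabla v|^2\big\|^2+c\|v\|^2.
 \end{equation}
\end{lemm}

\begin{proof}
Both sides are continuous on $W$, so by density we may assume that $v$ is
smooth on $\barO$, with $\dn v=0$. Put $b=\beta(v)|\nabla v|^2$. The
divergence theorem for the field $b\nabla v$ gives
\begin{equation}\label{parts}
  2\io\beta(v)\,D^2v\,\nabla v\cdot\nabla v
   =-(b,\Delta v)-\io\beta'(v)|\nabla v|^4.
\end{equation}
The $3\times3$ matrix $M=D^2v+\beta(v)\nabla v\otimes\nabla v$ satisfies
\[
  \tr M=\Delta v+b,\qquad
  |M|^2=|D^2v|^2+2\beta(v)\,D^2v\,\nabla v\cdot\nabla v+b^2.
\]
Integrating $(\tr M)^2\le3|M|^2$ and using \eqref{parts}, we find
\[
  5(b,\Delta v)\le3\|D^2v\|^2-\|\Delta v\|^2+2\|b\|^2
   -3\io\beta'(v)|\nabla v|^4.
\]
Consequently
\begin{align*}
  5\|b-\Delta v\|^2
   &=5\|b\|^2+5\|\Delta v\|^2-10(b,\Delta v)\\
   &\ge7\|\Delta v\|^2-6\|D^2v\|^2+\|b\|^2+6\io\beta'(v)|\nabla v|^4,
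\end{align*}
and \eqref{key} follows from \eqref{linear}.
\end{proof}

\begin{osse}
 For convex $\Omega\subset\RR^n$ and nondecreasing $\beta$, the same
 computation gives
 $(n+2)(b,\Delta v)\le(n-1)\big(\|\Delta v\|^2+\|b\|^2\big)$. This
 prevents $\Delta v$ and $b$ from cancelling when $2(n-1)<n+2$, that is,
 when $n\le3$.
\end{osse}

\begin{prop}\label{prop:ell}
 For every $g\in H$ there is $v\in W$ such that $B(v)=g$ and
 \begin{equation}\label{estell}
   \|v\|_{H^2(\Omega)}^2+\|\nabla v\|_{L^4(\Omega)}^4\le c\|g\|^2.
 \end{equation}
\end{prop}

\begin{proof}
The map $S(v)=(I+A)^{-1}\big(g-\frac12j(v)|\nabla v|^2\big)$ is continuous
from $W^{1,4}(\Omega)$ to $W$ and is bounded on bounded sets. It is thus
a continuous compact map of $W^{1,4}(\Omega)$ into itself. By the
Leray-Schauder theorem \cite[Theorem~11.3]{GT}, such a map has a fixed
point if the solutions of $v=\sigma S(v)$, $\sigma\in[0,1]$, form a
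bounded set. Any of these solutions lies in $W$ and satisfies
\[
  -\Delta v+\frac\sigma2j(v)|\nabla v|^2=\sigma g-v.
\]
Testing by $v$ and using $v\,j(v)\ge0$, we get $\|v\|\le\|g\|$. Now apply
Lemma~\ref{lem:key} with $\beta=\sigma j/2$. By \eqref{propj},
\[
  \beta^2+6\beta'=\frac{\sigma^2}4j^2+\frac{3\sigma}2(1-j^2)
   \ge\frac{\sigma^2}4,
\]
so that
\[
  \frac12\|\Delta v\|^2+\frac{\sigma^2}4\io|\nabla v|^4
   \le5\|\sigma g-v\|^2+c\|v\|^2\le c\|g\|^2.
\]
This is the required bound, and for $\sigma=1$ it gives \eqref{estell}.
\end{proof}


\section{Convexity of the energy}
\label{sec:conv}

The next lemma is a global form of the second variation estimate in
\cite[Section~4]{SP}. It is proved pointwise, so it needs no separation
from $\pm1$.

\begin{lemm}\label{lem:conv}
 The functional $y\mapsto\calG(y)-\frac14\|\nabla y\|^2$ is convex on $V$,
 and $\calG$ is convex and weakly lower semicontinuous on $V$. If $v\in V$
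 and $g\in H$ satisfy \eqref{weakB}, then $u=j(v)$ has $\calG(u)<+\infty$
 and
 \begin{equation}\label{tangent}
   \calG(y)\ge\calG(u)+(g,y-u)+\frac14\|y-u\|_V^2
   \qquad\text{for all }y\in V.
 \end{equation}
\end{lemm}

\begin{proof}
On $[-1,1]\times\RR^3$ we have
\[
  e(r,\xi)-\frac14|\xi|^2
   =\sup_{q\in\RR^3}\big\{2q\cdot\xi-\theta(r)|q|^2\big\},
  \qquad \theta(r):=\frac{4(1-r^2)}{3+r^2}.
\]
Since $\theta''(r)=96(r^2-1)/(3+r^2)^3\le0$, this is a supremum of
continuous convex functions of $(r,\xi)$. As $F''\ge2$, the nonnegative
integrand $L(r,\xi)=e(r,\xi)+F(r)$ is lower semicontinuous, and
$L-\frac14(r^2+|\xi|^2)$ is convex. The convexity assertions follow. By
Fatou's lemma $\calG$ is lower semicontinuous on $V$, and by convexity it
is weakly so.

For $u=j(v)$ we have $|u|<1$ a.e.\ and $\nabla u=\frac12(1-u^2)\nabla v$.
Hence $e(u,\nabla u)\le\frac14|\nabla v|^2$ is integrable, and
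\[
  \partial_\xi L(u,\nabla u)=\nabla v,\qquad
  \partial_rL(u,\nabla u)=v+\frac u2|\nabla v|^2.
\]
Let $\calG(y)<+\infty$ and put $\varphi=y-u\in V\cap L^\infty(\Omega)$.
The convex function $L-\frac14(r^2+|\xi|^2)$ lies above its tangent plane
at $(u,\nabla u)$, which means that a.e.\ in $\Omega$
\[
  L(y,\nabla y)\ge L(u,\nabla u)+\nabla v\cdot\nabla\varphi
   +\Big(v+\frac u2|\nabla v|^2\Big)\varphi
   +\frac14\big(\varphi^2+|\nabla\varphi|^2\big).
\]
Integrating and using \eqref{weakB}, we obtain \eqref{tangent}.
\end{proof}

Together with Proposition~\ref{prop:ell}, this gives the regularity of
minimizers with prescribed mass.

\begin{prop}\label{prop:min}
 Let $g_0\in H$, and let $u$ minimize $\calG-(g_0,\cdot)$ over
 $\{y\in V:\ y_\Omega=m\}$. Then $u=j(v)$, where $v\in W$ solves
 $B(v)=g_0+\mu$ for some constant $\mu$, and
 \begin{equation}\label{estmin}
   \mu^2+\|v\|_{H^2(\Omega)}^2+\|\nabla v\|_{L^4(\Omega)}^4
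    \le c\big(1+\|g_0\|^2\big).
 \end{equation}
\end{prop}

\begin{proof}
The function
\[
  \psi(k)=\inf\{\calG(y)-(g_0,y):\ y\in V,\ y_\Omega=k\},\qquad k\in[-1,1],
\]
is convex. It satisfies $|\psi|\le c(1+\|g_0\|)$: the upper bound comes
from $y\equiv k$, and the lower bound from $\calG\ge0$ and $|y|\le1$.
Since $m$ is an interior point, there is $\mu\in\RR$ with
\[
  \psi(k)\ge\psi(m)+\mu|\Omega|(k-m)\qquad\text{for all }k\in[-1,1].
\]
The choices $k=\pm1$ show that $|\mu|\le c(1+\|g_0\|)$. The same
inequality says that $u$ minimizes $\calG-(g_0+\mu,\cdot)$ over the whole
of $V$. Let $v$ be given by Proposition~\ref{prop:ell} with $g=g_0+\mu$.
By \eqref{tangent}, the only minimizer of this functional is $j(v)$. Thus
$u=j(v)$, and \eqref{estmin} follows from \eqref{estell}.
\end{proof}


\section{Existence and uniqueness of weak solutions}
\label{sec:weak}

We now prove Theorem~\ref{teo:main}. Let
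\[
  V_0=\{y\in V:\ y_\Omega=0\},\qquad
  V_0'=\{\zeta\in V':\ \langle\zeta,1\rangle=0\},
\]
and let $N:V_0'\to V_0$ be the inverse of $A$. We take $X=V_0'$ if
$\eps=0$ and $X=V_0'\cap H$ if $\eps>0$, with the scalar product
\[
  (\zeta,\eta)_X=(\nabla N\zeta,\nabla N\eta)+\eps(\zeta,\eta).
\]
Terms containing $\eps$ are omitted when $\eps=0$. Then $X$ is a Hilbert
space, whose norm is equivalent to that of $V'$ if $\eps=0$ and to that of
$H$ if $\eps>0$. For $\zeta\in X$ and $y\in V_0$,
\begin{equation}\label{propX}
  (\zeta,y)_X=(N\zeta+\eps\zeta,y),\qquad
  \|N\zeta\|_V+\|\eps\zeta\|\le c\|\zeta\|_X.
\end{equation}
Moreover $\|y\|^2=(\nabla Ny,\nabla y)\le\|y\|_X\|\nabla y\|$, whence
\begin{equation}\label{interp}
  \lambda\|y\|^2\le\frac14\|\nabla y\|^2+\lambda^2\|y\|_X^2
  \qquad\text{for all }y\in V_0.
\end{equation}

\step{Uniqueness}%
Let $(u_i,w_i)$, $i=1,2$, be weak solutions whose initial data have the
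same mean $m$, and put $d=u_1-u_2$. By \eqref{CH1w},
\[
  u_i-m\in H^1(0,T;X),\qquad w_i-(w_i)_\Omega=-Nu_{i,t}.
\]
For a.e.\ $t$, inequality \eqref{tangent} holds for $u_i$ with
$g_i=w_i+\lambda u_i-\eps u_{i,t}$. We write it for each solution, taking
the other one as $y$, and add. Since $d_\Omega=0$, \eqref{propX} gives
\[
  \frac12\|\nabla d\|^2\le(g_1-g_2,d)=\lambda\|d\|^2-(d_t,d)_X.
\]
By \eqref{interp} we conclude that
\begin{equation}\label{diff}
  \ddt\|d\|_X^2+\frac12\|\nabla d\|^2\le2\lambda^2\|d\|_X^2
  \qquad\text{for a.e.\ }t.
\end{equation}
If the initial data coincide, Gronwall's lemma gives $u_1=u_2$, and then
$w_1=w_2$ by \eqref{CH2w}.

\step{Existence}%
We use the following classical theorem
\cite[Theorems~3.6 and~3.17, Lemma~3.3]{Br}.

\begin{teor}\label{teo:brezis}
 Let $X$ be a real Hilbert space and let $\Phi:X\to(-\infty,+\infty]$ be
 convex and lower semicontinuous. Let $\omega\ge0$ and
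 $\Phi(\zeta_0)<+\infty$. Then there is $\zeta:[0,\infty)\to X$, belonging
 to $H^1(0,T;X)$ for every $T$, such that $\zeta(0)=\zeta_0$ and
 \[
   \omega\zeta-\zeta_t\in\partial\Phi(\zeta)\qquad\text{for a.e.\ }t>0.
 \]
 The function $\Phi(\zeta)$ is absolutely continuous on every $[0,T]$, with
 derivative $(\omega\zeta-\zeta_t,\zeta_t)_X$.
\end{teor}

Define $\Phi(\zeta)=\calE(m+\zeta)+\frac{\lambda^2}2\|\zeta\|_X^2$ for
$\zeta\in V_0$, and $\Phi=+\infty$ on the rest of $X$. On $V_0$,
\[
  \Phi(\zeta)=\Big(\calG(m+\zeta)-\frac14\|\nabla\zeta\|^2\Big)
   +\Big(\frac14\|\nabla\zeta\|^2+\frac{\lambda^2}2\|\zeta\|_X^2
     -\frac\lambda2\|\zeta\|^2\Big)-\frac\lambda2m^2|\Omega|.
\]
The first bracket is convex by Lemma~\ref{lem:conv}, and the second is a
nonnegative quadratic form by \eqref{interp}. So $\Phi$ is convex. A
sequence that converges in $X$ and along which $\Phi$ is bounded above is
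bounded in $V$. It therefore converges weakly in $V$ and strongly in $H$,
and Lemma~\ref{lem:conv} shows that $\Phi$ is lower semicontinuous.

Apply Theorem~\ref{teo:brezis} with $\omega=\lambda^2$ and
$\zeta_0=u_0-m$, and set $u=m+\zeta$. The last assertion of that theorem
reads $\ddt\calE(u)=-\|u_t\|_X^2$. Since $|u|\le1$, it follows that
\begin{equation}\label{enest}
  \calG(u(t))+\int_0^t\|u_t\|_X^2\dis\le K_0\qquad\text{for all }t\ge0.
\end{equation}
In particular $u$ and $F(u)$ have the regularity required in
Definition~\ref{def:weak}.

Fix a time at which the differential inclusion holds. Let $y_\Omega=m$,
$\calG(y)<+\infty$ and $s\in(0,1)$. The convexity of $\calG$ and the
subgradient inequality for $\Phi$, tested at $\zeta+s(y-u)$, give
\[
  s\big(\calG(y)-\calG(u)\big)\ge\calG\big(u+s(y-u)\big)-\calG(u)
   \ge s\lambda(u,y-u)-s(u_t,y-u)_X+O(s^2).
\]
Divide by $s$ and let $s\searrow0$. In view of \eqref{propX}, $u$
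minimizes $\calG-(g_0,\cdot)$ among the functions of mean $m$, where
\[
  g_0=\lambda u-Nu_t-\eps u_t,\qquad \|g_0\|\le c(1+\|u_t\|_X).
\]
By Proposition~\ref{prop:min}, $v=f(u)$ belongs to $W$ and
$B(v)=g_0+\mu$ for a constant $\mu=\mu(t)$. With $w:=\mu-Nu_t$, equations
\eqref{CH1w} and \eqref{CH2w} hold, and \eqref{estmin} yields
\begin{equation}\label{master}
  \|w\|_V^2+\|v\|_{H^2(\Omega)}^2+\|\nabla v\|_{L^4(\Omega)}^4
   \le c\big(1+\|u_t\|_X^2\big)\qquad\text{for a.e.\ }t>0.
\end{equation}
The function $v=f(u)$ is measurable in $(t,x)$, hence measurable with
values in the separable space $W$ by Pettis' theorem. So
$\mu=B(v)_\Omega-\lambda m$ and $w$ are measurable too. Integrating
\eqref{master} and using \eqref{enest}, we obtain $w\in L^2(0,T;V)$ and
\eqref{extra}. Thus $(u,w)$ is a weak solution on every interval $(0,T)$.

\step{Regularization and separation}%
For $h>0$ let $d_h=(u(\cdot+h)-u)/h$. Time translates of $(u,w)$ are weak
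solutions with the same mean, so $d_h$ satisfies \eqref{diff}. By Jensen's
inequality and \eqref{enest}, $\int_0^\infty\|d_h\|_X^2\dis\le K_0$.
Multiplying \eqref{diff} by $t$ and integrating, we get
\[
  t\|d_h(t)\|_X^2+\frac12\int_0^ts\|\nabla d_h\|^2\dis
   \le(1+2\lambda^2t)K_0.
\]
Letting $h\searrow0$ gives, for all $0<\tau<T$,
\begin{equation}\label{estut}
  \|u_t(t)\|_X^2\le(t^{-1}+2\lambda^2)K_0\quad\text{for a.e.\ }t>0,
  \qquad u_t\in L^2(\tau,T;V).
\end{equation}
Inserting this in \eqref{master}, we arrive at
\begin{equation}\label{final}
  \|w\|_{L^\infty(\tau,T;V)}+\|v\|_{L^\infty(\tau,T;H^2(\Omega))}
   \le c+c\sqrt{(1+\tau^{-1})K_0}.
\end{equation}

It remains to check Definition~\ref{def:class}. Since $j'$ and $j''$ are
bounded and $W\subset W^{1,4}(\Omega)$, we have
$u=j(v)\in L^\infty(\tau,T;W)$. Together with \eqref{estut} this is
\eqref{regclu}. Linear elliptic regularity for $Aw=-u_t$, with
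\eqref{estut} and \eqref{final}, gives \eqref{regclw}, equation
\eqref{CH1} and $\dn w=0$.

Next, $u\in C^{0,1/2}([\tau,T];V)$ is bounded in
$H^2(\Omega)\subset C^{0,1/2}(\barO)$. Agmon's inequality
$\|y\|_{L^\infty(\Omega)}^2\le c\|y\|_V\|y\|_{H^2(\Omega)}$, applied to
$y=u(t)-u(s)$, shows that $u$ is H\"older continuous on
$[\tau,T]\times\barO$. By \eqref{propj} we have $1-|u|\ge e^{-|v|}$. Hence
\eqref{final} and the embedding $H^2(\Omega)\subset L^\infty(\Omega)$ give
\eqref{separ}, with $\delta$ as in \eqref{delta}, first almost everywhere
and then everywhere by continuity.

Finally, since $u$ is separated from $\pm1$, the chain rule gives
\[
  \Delta v=a(u)\Delta u+a'(u)|\nabla u|^2,\qquad
  j(v)|\nabla v|^2=u\,a(u)^2|\nabla u|^2=a'(u)|\nabla u|^2.
\]
These identities turn \eqref{CH2w} into \eqref{CH2}, and
Theorem~\ref{teo:main} is proved.\qed


\end{document}
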